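\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corr}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{thm*}{Theorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\newcommand{\mc}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\ww}{\mathfrak{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}

\title{All Module Categories over Quantum Group Fusion Categories\\ Arise from the Reflection Equation Algebra}
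\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that every module category over the fusion category of a quantum group at a root of unity is the semisimplification of a category of finite dimensional representations of a reflection equation algebra. One wee reflection equation algebra suffices for all of them, of dimension $N^2+1$ in the case of $\mathfrak{sl}_N$. For $\mathfrak{sl}_2$ this produces the module categories $E_6$, $E_7$ and $E_8$, which solves a problem of Moore. We then show that for $\mathfrak{sl}_N$ at positive integer level, a module category other than the regular one can only come from a nilpotent solution of the reflection equation.
\end{abstract}

\section{Introduction}

A quantum group at a root of unity gives a fusion category $\cC$, by \textit{semisimplification} of its tilting modules \cite{Andersen, AP}. The module categories over $\cC$ are quantum analogues of the subgroups of a compact Lie group. For $\mathfrak{sl}_2$ they are labelled by the graphs $A_n,D_n,T_n,E_6,E_7,E_8$ \cite{EO, KO, Ostrik}. For $\mathfrak{sl}_N$ at level $k$, classifications for $N\leq 7$ and for $k$ large compared to $N$ are given in \cite{EMG, Gannon}. The constructions go one family at a time, using for example cell systems \cite{CE}, conformal embeddings \cite{EMS}, or deformations of symmetric pairs \cite{Wenzl}.

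Since $\cC$ is built from representations of a Hopf algebra, one can ask whether its module categories can be built from representations of comodule algebras. Moore \cite{Moore} defined a semisimplification of module categories for this purpose, and proposed applying it to the \textit{reflection equation algebra} (REA) \cite{KS}. He calls a finite dimensional quotient of the REA \textit{wee} if it is a comodule algebra over the small quantum group. Starting from the exact comodule algebras of \cite{Mombelli, NSS}, he obtained the categories $T_n$ from a wee REA, and the categories $D_n$ from an extension of one. The categories $E_6$, $E_7$, $E_8$ were left open, and higher rank was not treated.

We solve this problem for every simple Lie algebra $\g$. Let $V$ be any nontrivial simple object of $\cC$, let $N$ be its dimension as a vector space, and let $\cO$ be the REA of its $R$-matrix, generated by the entries $z_{ab}$ of an $N\times N$ matrix $Z$. For $\mathfrak{sl}_N$ and its standard representation, this is the algebra $\cO_q(H(N))$ of \cite{Moore}. Let
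\[
\ww:=\cO/(z_{ab}z_{cd}\text{ for all }a,b,c,d),
\]
a wee REA of dimension $N^2+1$.

\begin{thm*}
Let $\cM$ be any finite semisimple module category over $\cC$. If $\g=\mathfrak{sl}_2$, assume that $q$ has even order. Then there is a finite dimensional representation $M$ of $\ww$ such that the semisimplification of the module category generated by $M$ is equivalent to $\cM$.
\end{thm*}

In particular $E_6$, $E_7$ and $E_8$ all come from a five dimensional quotient of $\cO_q(H(2))$. The excluded case has only the module categories $A_n$ and $T_n$, and there the same statement follows by combining our results with \cite{Moore} (Remark \ref{rem: odd}). To our knowledge, it was not previously known that the exceptional module categories lift to the small quantum group at all.

The matrix $Z$ acts nilpotently in representations of $\ww$. Our second result says that this is forced.

\begin{thm*}
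Let $\cC$ be the fusion category of $\mathfrak{sl}_N$ at level $k\geq 1$, and let $M$ be an indecomposable finite dimensional representation of $\cO_q(H(N))$. Suppose the semisimplification of the module category generated by $M$ is nonzero and semisimple. Then either it is the regular module category, or $Z$ acts nilpotently on $V\otimes M$.
\end{thm*}

This explains why the wee REAs used in \cite[Section 6]{Moore} give only $A_n$ at even roots of unity: in them $Z$ is invertible.

The first theorem is proved in two steps. A module over an algebra in $\cC$ lifts to a tilting module, but morphisms between lifts respect the action only up to negligible errors. We record these errors as part of the morphism, as in a mapping cylinder. Done naively this creates extra morphisms which survive semisimplification, and the main point is that they disappear if the errors are recorded in one particular dual Weyl module. The second step encodes the resulting data in $N^2$ matrices. It is an equivariant form of the classical proof that the free algebra on two generators is strictly wild \cite{Brenner}. Working modulo the summands of $S\otimes(-)$, for a fixed class of objects $S$, is borrowed from relative projectivity in modular representation theory \cite{CP}.

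The construction is explicit, but it takes as input an algebra in $\cC$ representing $\cM$. So it realizes module categories and does not classify them. The comodule algebra $\ww$ is not exact, and we do not decide which module categories come from exact ones.

\subsection*{Contents}
Section \ref{sec: background} recalls tilting modules, the REA, and the semisimplification of module categories. In Section \ref{sec: lift} we lift module categories over $\cC$ to the small quantum group. In Section \ref{sec: embed} we embed the lifts in the representations of $\ww$, prove the first theorem, and apply it to $E_6,E_7,E_8$. The second theorem is proved in Section \ref{sec: converse}.

\subsection*{Notation}
We write $P$ for the weight lattice of $\g$, $\alpha_i$ for the simple roots, and $a_{ij}$ for the Cartan matrix. Short roots satisfy $(\alpha,\alpha)=2$. We fix a root of unity $q$, together with a root of $q$ which makes $q^{(\lambda,\mu)}$ defined for $\lambda,\mu\in P$. We put $q_\alpha=q^{(\alpha,\alpha)/2}$, write $\ell_\alpha$ for the order of $q_\alpha^2$, and abbreviate $q_i=q_{\alpha_i}$, $\ell_i=\ell_{\alpha_i}$. A dominant weight $\nu$ is \textit{restricted} if $\langle\nu,\alpha_i^\vee\rangle<\ell_i$ for all $i$. Representations are finite dimensional. Module categories are $\mc$-linear, additive, and acted on from the left.

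\section{Background}\label{sec: background}

\subsection{Tilting modules and the small quantum group}

Let $U$ be Lusztig's divided power quantum group at $q$ \cite{Lusztig}. All $U$-modules are graded by $P$, and $K_\mu$ acts in weight $\lambda$ by $q^{(\mu,\lambda)}$. As operators on $U$-modules, the $E_i$, $F_i$ and $K_\mu$ $(\mu\in P)$ generate a finite dimensional Hopf algebra $\tilde{\uu}$. The \textit{small quantum group} $\uu$ is its Hopf subalgebra generated by the $E_i,F_i,K_{\alpha_i}$.

The \textit{alcove} $\Lambda$ is the set of dominant weights with $\langle\lambda+\rho,\alpha^\vee\rangle<\ell_\alpha$ for all $\alpha>0$. It is cut out by the one inequality for $\alpha=\theta$, where $\theta$ is the highest short root if the $\ell_\alpha$ are all equal, and the highest root otherwise. We assume that $\Lambda$ contains a nonzero weight. Then $\ell_i>|a_{ij}|$ for all $i,j$, and each wall of the alcove has a weight in its interior. We write $s_0$ for the reflection in the upper wall, so that
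\begin{equation}\label{eq: s0}
s_0\cdot 0=(\ell_\theta-\langle\rho,\theta^\vee\rangle)\,\theta.
\end{equation}

Let $\nabla(\lambda)$ be the dual Weyl module and $T(\lambda)$ the indecomposable tilting module of highest weight $\lambda$. We use the following standard facts; see \cite{Andersen, Andersen2, AP, Sawin}, and \cite[II.7, II.E]{Jantzen} for the translation arguments.

\begin{enumerate}
\item[(T1)] The tilting modules form a ribbon category $\cT$. For $\lambda\in\Lambda$ the module $V_\lambda:=T(\lambda)=\nabla(\lambda)$ is simple, with nonzero quantum dimension. A tilting module is \textit{negligible} if it has no summand $V_\lambda$ with $\lambda\in\Lambda$. Negligible modules are closed under duals and under tensoring with tilting modules. The negligible morphisms are those factoring through a negligible module, and the quotient of $\cT$ by them is the fusion category $\cC$.

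\item[(T2)] For each wall $s$ there is a wall-crossing functor $\Theta_s$ on the block of the trivial module $\mc$. It is translation onto the wall followed by the left adjoint translation. Every $T(\lambda)\neq\mc$ in this block is a summand of some $\Theta_sT$ with $T$ tilting. We have $\Theta_s\mc=0$ for $s\neq s_0$, while $\Theta_{s_0}\mc=T(s_0\cdot0)$ sits in an exact sequence
\[
0\rightarrow\mc\rightarrow T(s_0\cdot 0)\rightarrow\nabla(s_0\cdot 0)\rightarrow 0.
\]
\end{enumerate}

\subsection{The reflection equation algebra}

Fix a nonzero $\omega\in\Lambda$ and put $V=V_\omega$. Choose a basis $v_1,\dots,v_N$ of weights $\mu_1=\omega,\dots,\mu_N$, ordered so that $\mu_a>\mu_b$ implies $a<b$. Let $c$ be the braiding of $\cT$ and $\hat R=c_{V,V}$. The algebra $\cO$ is generated by the entries $z_{ab}$ of a matrix $Z$, with relations
\begin{equation}\label{eq: RE}
\hat R_{12}Z_{23}\hat R_{12}Z_{23}=Z_{23}\hat R_{12}Z_{23}\hat R_{12}.
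\end{equation}
A representation is therefore a vector space $M$ with an operator $Z_M$ on $V\otimes M$ satisfying \eqref{eq: RE}. For $X\in\cT$, the space $X\otimes M$ is a representation with
\begin{equation}\label{eq: action}
Z_{X\otimes M}=(c_{X,V}\otimes 1)(1\otimes Z_M)(c_{V,X}\otimes 1).
\end{equation}
This makes $\Rep\cO$ a module category over $\cT$.

The universal $R$-matrix is the product of $q^{(\cdot,\cdot)}$ with an element $1+\sum_i(q_i-q_i^{-1})E_i\otimes F_i+\cdots$ of $\uu^+\otimes\uu^-$, where $\uu^+$ and $\uu^-$ are generated by the $E_i$ and by the $F_i$. Hence
\[
c_{V,X}(v_a\otimes x)=\sum_{b\leq a}l^-_{ba}x\otimes v_b,\qquad c_{X,V}(x\otimes v_c)=\sum_{d\geq c}v_d\otimes l^+_{dc}x,
\]
with $l^-_{ba}\in\uu^-K_{\mu_a}$, $l^+_{dc}\in\uu^+K_{\mu_c}$ and $l^\pm_{aa}=K_{\mu_a}$. So \eqref{eq: action} comes from the $\tilde\uu$-coaction
\[
\beta(z_{da})=\sum_{c\leq d,\ b\leq a}l^+_{dc}\,l^-_{ba}\otimes z_{cb}.
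\]
For $\mathfrak{sl}_N$ this is the coaction of \cite[Section 3.2]{Moore}, up to the usual changes of convention. The relations are homogeneous quadratic and $\beta$ preserves degree. Thus $\ww$ is a comodule algebra of dimension $N^2+1$.

\begin{lemma}\label{lem: coefficients}
List the $z_{da}$ lexicographically as $z_0,\dots,z_m$, where $m=N^2-1\geq3$, and put $g=K_{2\omega}$. Then
\[
\beta(z_j)=\sum_{i\leq j}gh_{ij}\otimes z_i,
\]
where the $h_{ij}$ lie in $\uu$ and generate it, each $h_{jj}$ is group-like, and $h_{00}=1$.
\end{lemma}
\begin{proof}
We have $l^+_{dc}l^-_{ba}\in K_{\mu_c+\mu_a}\uu$, and $\mu_c+\mu_a-2\omega$ is in the root lattice. The diagonal coefficients are $K_{\mu_d+\mu_a-2\omega}$. It remains to prove generation.

Taking $c=d=1$ shows that each $K_{-\omega}l^-_{ba}$ is one of the $h_{ij}$. Fix a simple root $\alpha_i$. Some weight $\nu$ of $V$ has $0<|\langle\nu,\alpha_i^\vee\rangle|<\ell_i$, so $[E_i,F_i]\neq0$ on $V$. Choose $a,b$ such that $v_b$ occurs in $E_iv_a$. The group-likes $K_{\mu_a-\omega}$ and $K_{\mu_b-\omega}$ have finite order and generate $K_{\alpha_i}^{\pm1}$. As $l^-_{ba}$ is a nonzero multiple of $F_iK_{\mu_a}$, we also obtain $F_i$. The same argument with $l^+$ gives $E_i$.
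\end{proof}

\subsection{Semisimplification of module categories}

\begin{defin}[{\cite[Section 6]{Moore}}]
Let $\cM$ be a module category over $\cT$. Let $\cJ$ be the smallest ideal of $\cM$ containing $\nu\otimes f$ for all negligible morphisms $\nu$ of $\cT$ and all morphisms $f$ of $\cM$. The \textbf{semisimplification} of $\cM$ is the $\cC$-module category $\overline{\cM}:=\cM/\cJ$.
\end{defin}

By (T1), $\cJ$ consists of the morphisms which factor through some $S\otimes M$ with $S$ negligible. For an object $M$ we write $\langle M\rangle$ for the module category it generates, i.e.\ the full subcategory of summands of the objects $X\otimes M$, $X\in\cT$.

\begin{lemma}\label{lem: ambient}
A fully faithful functor of $\cT$-module categories induces a fully faithful functor between their semisimplifications.
\end{lemma}
\begin{proof}
By adjunction, every morphism $S\otimes M'\rightarrow M_2$ factors through $\ev\otimes1:S\otimes S^*\otimes M_2\rightarrow M_2$. So $f:M_1\rightarrow M_2$ is in $\cJ$ if and only if it factors through such an evaluation with $S$ negligible. This condition is preserved and reflected by fully faithful module functors.
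\end{proof}

\section{Lifting to the Small Quantum Group}\label{sec: lift}

Throughout this section, we assume that $q$ has even order if $\g=\mathfrak{sl}_2$.

\subsection{A module which detects negligible morphisms}

\begin{lemma}\label{lem: primitive}
Let $\nu$ be dominant, and let $v\in\nabla(\nu)$ be a nonzero weight vector killed by all the $E_i$. Then its weight lies in $\nu-\sum_i\mathbb{Z}_{\geq0}\,\ell_i\alpha_i$. If $\nu$ is restricted, its weight is $\nu$.
\end{lemma}
\begin{proof}
For $j\neq i$ we have $\ell_i>|a_{ij}|$. The higher order Serre relation \cite[7.1]{Lusztig} then writes $E_jE_i^{(\ell_i)}$ as a combination of the $E_i^{(r)}E_jE_i^{(\ell_i-r)}$ with $0<r\leq\ell_i$. Each of these ends in $E_i$ or $E_j$. As $E_i$ also commutes with $E_i^{(\ell_i)}$, the joint kernel of the $E_j$ is stable under every $E_i^{(\ell_i)}$.

Apply such divided powers to $v$ for as long as the result can be kept nonzero. We end with a vector killed by all $E_i$ and $E_i^{(\ell_i)}$, which in $\nabla(\nu)$ must have weight $\nu$. If at least one step was taken, then some $\nu-\ell_i\alpha_i$ is a weight of $\nabla(\nu)$, and so $\nu$ is not restricted.
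\end{proof}

From now on we write $\nabla:=\nabla(s_0\cdot0)$.

\begin{prop}\label{prop: nabla}
There is a surjection of $U$-modules $\pi:\nabla\rightarrow\mc$, and the following hold.
\begin{enumerate}
\item For $\lambda,\lambda'\in\Lambda$, we have $\Hom_\uu(V_\lambda,\nabla)=0$ and $\Hom_\uu(V_\lambda,V_{\lambda'})=\delta_{\lambda\lambda'}\mc$.
\item For every negligible $S$, the map $1\otimes\pi:S\otimes\nabla\rightarrow S$ splits.
\end{enumerate}
\end{prop}
\begin{proof}
The counit $\Theta_{s_0}\mc\rightarrow\mc$ is nonzero. It kills the submodule $\mc$ in (T2), since $T(s_0\cdot0)$ is indecomposable. So it descends to a surjection $\pi:\nabla\rightarrow\mc$.

By adjunction, any map $\Theta_sT\rightarrow\mc$ factors through the counit $\Theta_s\mc\rightarrow\mc$. By (T2) and the linkage principle, every $U$-map from a negligible module to $\mc$ therefore lifts along $\pi$. A lift of $\ev:S^*\otimes S\rightarrow\mc$ corresponds to a section of $1\otimes\pi$, which proves (2).

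For (1), note that the weights in $\Lambda$ are restricted. Lemma \ref{lem: primitive}, applied to $V_\lambda^*$ with the $F_i$ in place of the $E_i$, shows that $\sum_iF_iV_\lambda$ has codimension one. So $V_\lambda$ is generated over $\uu$ by a highest weight vector $v_\lambda$. A $\uu$-map $V_\lambda\rightarrow\nabla(\nu)$ is determined by the image of $v_\lambda$, which is killed by the $E_i$. If $\nu$ is restricted, this image is a multiple of the highest weight vector. If it is nonzero, comparing eigenvalues of the $K_{\alpha_i}$ gives $\langle\lambda-\nu,\alpha_i^\vee\rangle\equiv0\bmod\ell_i$ for all $i$, and so $\lambda=\nu$. This proves the second statement.

In rank at least two we have $\langle\theta,\alpha_i^\vee\rangle\leq\ell_i/\ell_\theta$ for all $i$. By \eqref{eq: s0}, the weight $s_0\cdot0\notin\Lambda$ is then restricted, and the first statement follows as well.

For $\mathfrak{sl}_2$, let $q$ have order $2\ell$, so that $s_0\cdot0=2\ell-2$. By Lemma \ref{lem: primitive}, $K_{\alpha_1}$ acts by $q^{-2}$ on the kernel of $E_1$ in $\nabla$. This differs from $q^\lambda$ for $0\leq\lambda\leq\ell-2$.
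\end{proof}

Let $\nabla'$ be the kernel of $\pi$. We call a $\uu$-map between tilting modules \textit{null} if it factors, by $\uu$-maps, through a negligible tilting module. Null maps form an ideal for composition and for tensor products.

\begin{lemma}\label{lem: null}
Let $T,T',T''$ be tilting modules.
\begin{enumerate}
\item Let $D$ be $\nabla$ or $\nabla'$. Every $\uu$-map $h:T\otimes T''\rightarrow T'\otimes D$ has the form $h_1(b_1\otimes1)$, for $\uu$-maps $b_1:T\rightarrow S$ and $h_1:S\otimes T''\rightarrow T'\otimes D$ with $S$ negligible.
\item A $\uu$-map $T\rightarrow T'$ is null if and only if it lifts along $1\otimes\pi:T'\otimes\nabla\rightarrow T'$.
\item The natural map $\Hom_\cC(T,T')\rightarrow\Hom_\uu(T,T')/(\text{null maps})$ is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By duality $h$ corresponds to a map $T'^*\otimes T\otimes T''\rightarrow D$. By Proposition \ref{prop: nabla}(1), this vanishes on all summands $V_\lambda$, so it factors through the projection onto a negligible summand $S_1$. Take $S=T'\otimes S_1\otimes T''^*$, and let $b_1$ correspond to that projection.

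(2) A map which lifts is null, by (1) with $T''=\mc$. Conversely, suppose $f=f_2f_1$ factors through a negligible $S$, and let $\sigma$ be a section of $S\otimes\nabla\rightarrow S$. Then $(f_2\otimes1)\sigma f_1$ is a lift of $f$.

(3) Decompose $T$ and $T'$ into indecomposables. By Proposition \ref{prop: nabla}(1), we only need to show that $\id_{V_\lambda}$ is not null. If it were, then $\id_\mc$ would be null, as $\mc$ is a summand of $V_\lambda^*\otimes V_\lambda$. By (2) there would be a nonzero $\uu$-map $\mc\rightarrow\nabla$, which is impossible.
\end{proof}

By (3), every $\uu$-map $b$ between tilting modules has a class $\bar b$ in $\cC$, compatibly with composition and tensor products.

\subsection{The lifted module category}

Let $A$ be an algebra in $\cC$, and let $\cC_A$ be the category of right $A$-modules. We also write $A$ for a direct sum of modules $V_\lambda$ representing the underlying object.

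\begin{defin}
An object of $\cL_A$ is a pair $(T,\varrho)$, where $T\in\cT$ and $\varrho:T\otimes A\rightarrow T$ is a $U$-map such that $\bar\varrho$ is an $A$-module structure in $\cC$. Given two objects and a $\uu$-map $b:T\rightarrow T'$, put
\[
\partial b:=b\varrho-\varrho'(b\otimes1).
\]
A morphism $(T,\varrho)\rightarrow(T',\varrho')$ is a pair of $\uu$-maps
\[
b:T\rightarrow T',\qquad h:T\otimes A\rightarrow T'\otimes\nabla,\qquad\text{with }(1\otimes\pi)h=\partial b.
\]
Composition is given by $(b',h')(b,h)=(b'b,\ (b'\otimes1)h+h'(b\otimes1))$.
\end{defin}

The category $\cL_A$ is a module category over $\cT$, with $X\otimes(T,\varrho)=(X\otimes T,1\otimes\varrho)$. By Lemma \ref{lem: null}(2),
\begin{equation}\label{eq: extend}
b\text{ extends to a morphism }(b,h)\quad\Longleftrightarrow\quad\partial b\text{ is null}.
\end{equation}

\begin{thm}\label{thm: lift}
The assignment $(T,\varrho)\mapsto(T,\bar\varrho)$, $(b,h)\mapsto\bar b$ induces an equivalence of $\cC$-module categories $\overline{\cL_A}\simeq\cC_A$.
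\end{thm}
\begin{proof}
By \eqref{eq: extend} this is a well defined, full module functor $\cL_A\rightarrow\cC_A$. It is surjective on objects and kills $\cJ$. We must show that $(b,h)\in\cJ$ whenever $b$ is null.

First let $L=(S,\varrho)$ with $S$ negligible. We claim that $\id_L\in\cJ$. The map $\ev\otimes1:S\otimes S^*\otimes S\rightarrow S$ has a section $\sigma$. The map $\partial\sigma$ has negligible source, so $\sigma$ extends to a morphism $L\rightarrow S\otimes S^*\otimes L$. Composing with $\ev\otimes\id_L$ gives an element $(1,h')$ of $\cJ$, where $(1\otimes\pi)h'=0$. This is invertible with inverse $(1,-h')$, and the claim follows.

Note also that for $S$ negligible, $(S,0)$ is an object of $\cL_A$. By \eqref{eq: extend}, every $\uu$-map into or out of $S$ extends to a morphism into or out of $(S,0)$.

Now let $(b,h):(T,\varrho)\rightarrow(T',\varrho')$ with $b$ null, say $b=b_2b_1$ through a negligible module. Extend $b_1$ and $b_2$ to morphisms. Their composite is in $\cJ$ by the claim, and after subtracting it we may assume $b=0$. Then $h$ takes values in $T'\otimes\nabla'$. By Lemma \ref{lem: null}(1) we can write $h=h_1(b_3\otimes1)$, with $b_3:T\rightarrow S$, $h_1:S\otimes A\rightarrow T'\otimes\nabla'$ and $S$ negligible. Extend $b_3$ to a morphism $(b_3,h_3):(T,\varrho)\rightarrow(S,0)$. The pair $(0,h_1)$ is a morphism $(S,0)\rightarrow(T',\varrho')$, and
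\[
(0,h_1)(b_3,h_3)=(0,h).
\]
So $(0,h)\in\cJ$, again by the claim.
\end{proof}

\subsection{Modules with operators}

Let $\mathscr{B}_s$ be the algebra obtained from $\uu$ by freely adjoining generators $r_1,\dots,r_s$. It is a $\uu$-comodule algebra, with coaction $\Delta$ on $\uu$ and $r_k\mapsto1\otimes r_k$. A representation $B$ is a $\uu$-module with $s$ arbitrary linear operators, and these act on $X\otimes B$ by $1\otimes r_k$.

\begin{prop}\label{prop: operators}
For $s=1+\dim\nabla'+\dim A$, where dimensions are taken as vector spaces, there is a fully faithful module functor $\cL_A\rightarrow\Rep\mathscr{B}_s$.
\end{prop}
\begin{proof}
To $(T,\varrho)$ we associate the $\uu$-module
\[
\hat T:=\{(x,e)\in(T\otimes A)\oplus(T\otimes\nabla)\ :\ \varrho x=(1\otimes\pi)e\}.
\]
It sits in an exact sequence
\[
0\rightarrow T\otimes\nabla'\xrightarrow{\ \iota\ }\hat T\xrightarrow{\ p\ }T\otimes A\rightarrow0.
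\]
Put $B=T\oplus\hat T$. As the $s$ operators, take the projection onto $T$, the maps $t\mapsto\iota(t\otimes w)$ from $T$ to $\hat T$ for $w$ in a basis of $\nabla'$, and the maps $(1\otimes\xi)p$ from $\hat T$ to $T$ for $\xi$ in a basis of $A^*$. The representation associated to $X\otimes(T,\varrho)$ is then $X\otimes B$.

A $\mathscr{B}_s$-map between two such representations is a pair of $\uu$-maps $b:T\rightarrow T'$ and $\hat b:\hat T\rightarrow\hat T'$ with $\hat b\iota=\iota'(b\otimes1)$ and $p'\hat b=(b\otimes1)p$. By exactness, these two conditions say that
\[
\hat b(x,e)=\big((b\otimes1)x,\ (b\otimes1)e-hx\big)
\]
for a unique $\uu$-map $h:T\otimes A\rightarrow T'\otimes\nabla$. The right hand side lies in $\hat T'$ exactly when $(1\otimes\pi)h=\partial b$. This bijection with the morphisms of $\cL_A$ respects composition and the action of $\cT$.
\end{proof}

\section{Embedding in Representations of the REA}\label{sec: embed}

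\subsection{A free comodule algebra}

Let $\mathscr{F}$ be the free algebra on $y_1,\dots,y_m$, and put $y_0=1$. Since $g$ is group-like, Lemma \ref{lem: coefficients} gives $\Delta(h_{ij})=\sum_kh_{kj}\otimes h_{ik}$, where $h_{ij}=0$ for $i>j$. So $\mathscr{F}$ is a $\uu$-comodule algebra with
\[
y_j\mapsto\sum_{i\leq j}h_{ij}\otimes y_i.
\]

\begin{prop}\label{prop: free}
Let $n=\max(s+3,m+1)$, and give $M_n(\mathscr{B}_s)$ the entrywise coaction. There is a surjection of comodule algebras $\phi:\mathscr{F}\rightarrow M_n(\mathscr{B}_s)$. Hence $B\mapsto B^{\oplus n}$ is a fully faithful module functor $\Rep\mathscr{B}_s\rightarrow\Rep\mathscr{F}$.
\end{prop}
\begin{proof}
Let $e_{ab}$ be the matrix units, and let $t$ be a large real number. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ with edges $\{a,a+1\}$ and $\{1,3\}$. Define
\[
f_0=1,\qquad f_1=\sum_{a=1}^n2^at\,e_{aa},\qquad f_2=\sum_{\{a,b\}\in\Gamma}(e_{ab}+e_{ba})+\sum_{k=1}^sr_ke_{1,k+3},\qquad f_i=e_{2,i+1}\quad(3\leq i\leq m),
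\]
and put
\[
\phi(y_j)=\sum_{i\leq j}h_{ij}f_i.
\]
The $f_i$ are coinvariant, so the formula for $\Delta(h_{ij})$ shows that $\phi$ is a map of comodule algebras. Let $I$ be its image.

The matrix $\phi(y_1)$ is diagonal, with entries $h_{01}+2^at\,h_{11}$ in the finite dimensional algebra $\uu$. The eigenvalues of the group-like $h_{11}$ are roots of unity. So for $t$ large, the eigenvalues of the $a$th entry have modulus between $0.9\cdot2^at$ and $1.1\cdot2^at$. These ranges are disjoint, and hence each $e_{aa}$ is a polynomial in $\phi(y_1)$.

For an edge $\{a,b\}$ of $\Gamma$ we now have $e_{aa}\phi(y_2)e_{bb}=h_{22}e_{ab}\in I$. As $\Gamma$ is connected and contains a triangle, any two vertices are joined by walks of every sufficiently large length. Choosing a length divisible by the order of $h_{22}$ shows that every $e_{ab}$ is in $I$.

It follows that $I=M_n(I')$, where $I'$ is generated by the entries of the $\phi(y_j)$. The diagonal entries of $\phi(y_j)$ are $h_{0j}+2^at\,h_{1j}$, so $h_{0j},h_{1j}\in I'$. Its $(1,2)$ entry is $h_{2j}$, and its $(2,i+1)$ entry is $h_{ij}$ for $3\leq i\leq m$. By Lemma \ref{lem: coefficients}, $I'$ contains $\uu$. Finally the $(1,k+3)$ entry of $\phi(y_2)$ is $h_{22}r_k$, so $I'=\mathscr{B}_s$.
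\end{proof}

\subsection{Passing to the wee REA}

For a representation $Y$ of $\mathscr{F}$, let $\Psi(Y)=Y\oplus Y$, with
\[
z_j(u,u')=(0,y_ju),\qquad0\leq j\leq m.
\]
All products $z_iz_j$ act as zero, so this is a representation of $\ww$. By Lemma \ref{lem: coefficients}, the map
\[
\Psi(X\otimes Y)\rightarrow X\otimes\Psi(Y),\qquad(u,u')\mapsto(u,(g\otimes1)u')
\]
is an isomorphism of representations. It is natural in $X\in\cT$ and in $Y$, and is compatible with tensor products since $g$ is group-like. Thus $\Psi$ is a module functor. It is not full, but this defect disappears after semisimplification.

\begin{prop}\label{prop: psi}
The functor $\Psi$ induces a fully faithful functor $\overline{\Rep\mathscr{F}}\rightarrow\overline{\Rep\ww}$.
\end{prop}
\begin{proof}
Consider a $\ww$-map $\Psi(Y)\rightarrow\Psi(Y')$. Commuting with $z_0$ forces it to have the form
\[
(u,u')\mapsto(fu,\ fu'+f'u).
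\]
Commuting with the other $z_j$ says that $f$ is an $\mathscr{F}$-map, while $f':Y\rightarrow Y'$ is an arbitrary linear map. The part involving $f'$ factors through a sum of copies of the character $\mc_0$ given by $Z=0$. For a nonzero negligible $S$, the representation $S\otimes\mc_0$ is again a sum of copies of $\mc_0$. So $\id_{\mc_0}\in\cJ$, and the induced functor is full.

Suppose $\Psi(f)\in\cJ$. By the proof of Lemma \ref{lem: ambient}, it factors through $S\otimes S^*\otimes\Psi(Y')\cong\Psi(S\otimes S^*\otimes Y')$ for some negligible $S$. Taking the upper left blocks of the two factors shows that $f$ factors through $S\otimes S^*\otimes Y'$. So the induced functor is faithful.
\end{proof}

We can now prove the main result.

\begin{thm}\label{thm: main}
Assume that $q$ has even order if $\g=\mathfrak{sl}_2$. For every algebra $A$ in $\cC$, there is a fully faithful functor of $\cC$-module categories
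\[
\cC_A\rightarrow\overline{\Rep\ww}.
\]
Every finite semisimple module category $\cM$ over $\cC$ is equivalent to $\overline{\langle M\rangle}$ for some representation $M$ of $\ww$. If $\cM$ is indecomposable, then $M$ can be taken indecomposable.
\end{thm}
\begin{proof}
The functor is the composite
\[
\cC_A\simeq\overline{\cL_A}\rightarrow\overline{\Rep\mathscr{B}_s}\rightarrow\overline{\Rep\mathscr{F}}\rightarrow\overline{\Rep\ww}.
\]
The equivalence is Theorem \ref{thm: lift}. The next two functors are fully faithful by Propositions \ref{prop: operators} and \ref{prop: free} and Lemma \ref{lem: ambient}, and the last by Proposition \ref{prop: psi}.

Every finite semisimple module category $\cM$ has the form $\cC_A$ \cite{Ostrik}, and its objects are then the summands of the free modules $X\otimes A$. Let $M$ be the representation of $\ww$ obtained from the object $(A,\varrho)$ of $\cL_A$, where $\varrho$ lifts the multiplication. The essential image of $\cM$ consists of the summands, in $\overline{\Rep\ww}$, of the objects $X\otimes M$. Idempotents lift along surjections of finite dimensional algebras, so these are the images of the summands in $\Rep\ww$. By Lemma \ref{lem: ambient}, the essential image is therefore $\overline{\langle M\rangle}$.

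If $\cM$ is indecomposable, it is generated by any nonzero object. We may then replace $M$ by an indecomposable summand with nonzero image.
\end{proof}

The algebra $A$ in the first statement is not required to be separable. So the semisimplification of a category of REA representations can also be far from semisimple.

\begin{corr}
Let $\g=\mathfrak{sl}_2$ and $q=e^{\pi i/\ell}$. For $\ell=12,18,30$, the module categories $E_6$, $E_7$, $E_8$ are semisimplifications of categories of representations of the five dimensional wee REA $\cO_q(H(2))/(z_{ab}z_{cd})$. The same holds for $D_{\ell/2+1}$ when $\ell\geq4$ is even.
\end{corr}

\begin{exmp}
The three exceptional categories correspond to the algebras \cite{Ostrik}
\[
V_0\oplus V_6,\qquad V_0\oplus V_8\oplus V_{16},\qquad V_0\oplus V_{10}\oplus V_{18}\oplus V_{28},
\]
of vector space dimensions $a=8,27,60$. Here $\dim\nabla'=2\ell-2$, so $s=a+2\ell-1$ and $n=s+3$. The proof gives a representation of dimension $2as(s+3)$, which for $E_6$ is $16864$. We have not tried to make this small.
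\end{exmp}

\begin{remark}\label{rem: odd}
Section \ref{sec: embed} applies to any finite module category $\mathcal{N}$ over $\Rep\uu$, for every $\g$ and $q$ allowed in Section \ref{sec: background}. Indeed $\mathcal{N}$ is the category of right modules over an algebra in $\Rep\uu$ \cite{DSPS}. Letting $r_1,\dots,r_s$ act by a basis of this algebra gives a fully faithful module functor $\mathcal{N}\rightarrow\Rep\mathscr{B}_s$. Hence $\overline{\mathcal{N}}$ embeds fully faithfully in $\overline{\Rep\ww}$.

For $\mathfrak{sl}_2$ and $q$ of odd order, the indecomposable semisimple module categories are the regular one and $T_n$ \cite{EO}. By \cite[Section 6]{Moore} both come from $\uu$-comodule algebras by semisimplification. So they also come from $\ww$.
\end{remark}

\section{Non-nilpotent Solutions}\label{sec: converse}

In this section $\g=\mathfrak{sl}_N$, $V$ is the standard representation, and $q^{1/N}=e^{\pi i/N\ell}$ with $\ell=N+k$, $k\geq1$. Then $\cC$ is the unitary modular category of $\mathfrak{sl}_N$ at level $k$.

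Let $\cM$ be an indecomposable semisimple module category over $\cC$. For $\lambda\in\cC$, the braiding and its inverse make $\lambda\otimes(-)$ into two module endofunctors $\alpha^\pm(\lambda)$ of $\cM$. We use the following description; see \cite[Corollary 3.8]{DNO}, \cite{Ostrik}, and \cite[Section 1]{Gannon}. The category $\cM$ is determined by two connected \'etale algebras $A_\pm$ in $\cC$ and a braided equivalence $\Phi$ between their categories of local modules. The regular module category corresponds to $A_\pm=\mathbf{1}$ and $\Phi=\id$. Moreover
\begin{equation}\label{eq: alpha}
\dim\Hom(\alpha^+(\lambda),\alpha^-(\mu))=\sum_x\,[x:\lambda]\,[\Phi(x):\mu],
\end{equation}
where $x$ runs over the simple local $A_+$-modules.

\begin{lemma}\label{lem: alpha}
If $\Hom(\alpha^+(V),\alpha^-(V))\neq0$, then $\cM\simeq\cC$.
\end{lemma}
\begin{proof}
By \eqref{eq: alpha}, $V$ is a summand of a simple local $A_+$-module $x$. The only possible nontrivial summand of $V^*\otimes V$ is the adjoint representation, whose twist is $e^{2\pi iN/\ell}\neq1$. As $A_+$ has trivial twist \cite[Lemma 2.2.4]{Schopieray}, the space $\End_{A_+}(V\otimes A_+)=\Hom(V^*\otimes V,A_+)$ is one dimensional. So $V\otimes A_+\cong x$ is local, which means that $V$ centralizes $A_+$. Since $V$ generates the modular category $\cC$, we get $A_+=\mathbf{1}$. In the same way $A_-=\mathbf{1}$, and then $\Phi(V)\cong V$.

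The morphisms between tensor powers of $V$ are generated by the braiding and by a pair of maps $V^{\otimes N}\rightleftarrows\mathbf{1}$ \cite{KW}. The functor $\Phi$ preserves the braiding, and multiplies these two maps by mutually inverse scalars. Rescaling the isomorphism $\Phi(V)\cong V$ removes the scalars, so $\Phi\cong\id$.
\end{proof}

\begin{thm}\label{thm: converse}
Let $M$ be an indecomposable representation of $\cO$ such that $\overline{\langle M\rangle}$ is nonzero and semisimple. Then either $\overline{\langle M\rangle}\simeq\cC$, or $Z_M$ is nilpotent.
\end{thm}
\begin{proof}
The algebra $\End(M)$ is local, so the image of $M$ is a simple object which generates $\cM:=\overline{\langle M\rangle}$. Hence $\cM$ is indecomposable. Suppose that $\cM\not\simeq\cC$.

By \eqref{eq: action}, the reflection equation \eqref{eq: RE} says that $Z_{M'}$ is an endomorphism of the representation $V\otimes M'$, for every representation $M'$. It is natural in $M'$. Equation \eqref{eq: action} also says that this natural transformation induces a morphism of module functors $\alpha^+(V)\rightarrow\alpha^-(V)$ on $\cM$. By Lemma \ref{lem: alpha} this morphism is zero, so $Z_M\in\cJ$.

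The REA satisfies a Cayley--Hamilton identity
\[
Z^N=\sum_{j=1}^{N}\sigma_jZ^{N-j},
\]
where $\sigma_j$ is central, and is the quantum trace over $V^{\otimes j}$ of a product of $j$ copies of $Z$ with elements of the Hecke algebra \cite{GPS, JW}. The ideal $\cJ$ is stable under tensoring with $V$ and under composition, hence under partial quantum traces. So each $\sigma_j$ acts on $M$ by an element of $\cJ$. As $M$ is nonzero in $\cM$, these elements lie in a proper ideal of the local algebra $\End(M)$, and are therefore nilpotent. They commute with each other and with $Z_M$, so the identity shows that $Z_M$ is nilpotent.
\end{proof}

The theorem applies to any quotient of $\cO$ in which the quantum determinant is invertible, such as the small REA of \cite{Moore}. Among the indecomposable semisimple module categories, such a quotient can only produce the regular one. By Theorem \ref{thm: main}, the square-zero quotient $\ww$ produces all of them.

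\end{document}
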